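\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\vol}{\operatorname{vol}}
\setlist[enumerate]{label={\rm(\arabic*)},leftmargin=*}

\begin{document}

\title[Zeta functions enumerating subforms in arbitrary rank]{Zeta functions enumerating subforms of quadratic forms of arbitrary rank and discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet series counting (proper) isometry classes of finite index sublattices of a quadratic lattice. Kim, Lee and Lee computed it for positive definite binary lattices of fundamental discriminant. For every positive definite lattice of rank $n\ge2$ we continue it meromorphically to $\Re(s)>n-1$, proving their conjecture, and we show that no larger half-plane is possible. The main term has a square root singularity at $s=n-1$ governed by the mass of the genus. It has an Euler product exactly when the class number is one. We also give formulas for all anisotropic binary lattices, and the growth rate for indefinite lattices of rank at least three.
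\end{abstract}
\maketitle

\section{Introduction}

The finite index subgroups of $\Z^n$ are enumerated by $\zeta_{\Z^n}(s)=\zeta(s)\zeta(s-1)\cdots\zeta(s-n+1)$. If $\Z^n$ carries a quadratic form, one may count them up to isometry instead. This is not a count of orbits under a finite group, since an isometry between two sublattices need not preserve the ambient lattice.

Kim, Lee and Lee \cite{KLL} introduced the resulting zeta functions. For positive definite binary lattices of fundamental discriminant they expressed them through ideal classes, continued them to $\Re(s)>1$, and gave a criterion for an Euler product. In \cite{KLL2} they counted proper classes on a hyperbolic plane. They asked in \cite{KLL} about other discriminants, other signatures and higher rank, and stated a conjecture for positive definite lattices of any rank. We know of no earlier results on these zeta functions in rank $n\ge3$. In this article we prove the conjecture, show that it is sharp, and extend the binary formulas to all nonsquare discriminants.

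\subsection{Main results}
Let $L$ be a $\Z$-lattice on a nondegenerate rational quadratic space $(V,Q)$ of dimension $n\geq 2$, with $Q(L)\subseteq\Z$. Let $G$ be $O(V)$ or $O^+(V)$, and let $G(K)$ be the stabilizer of a lattice $K$. We write $a_m^G(L)$ for the number of $G$-classes of sublattices of index $m$, and put $\zeta_L^G(s)=\sum_m a_m^G(L)m^{-s}$. The two choices of $G$ give the functions $\zeta_L^{\GL}$ and $\zeta_L^{\SL}$ of \cite{KLL}, respectively.

Suppose that $V$ is positive definite. Following \cite{KLL}, for $\rho\in G$ we put
\[
Z_{\rho}(s)=\sum_{K\subseteq L,\ \rho K=K}\frac{[L:K]^{-s}}{r(K)},\qquad r(K)=\#\{\gamma\in G:\gamma K\subseteq L\}.
\]
The class of $K$ contains $r(K)/|G(K)|$ sublattices of $L$. Hence, as in \cite[Proposition 2.7]{KLL},
\[
\zeta_L^G(s)=zZ_1(s)+R(s),\qquad\text{where } z=|G\cap\{\pm1\}|,\quad R(s)=\sum_{\rho\in G,\ \rho\ne\pm1}Z_\rho(s).
\]

\begin{thm}\label{thm:main}
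Let $L$ be a positive definite $\Z$-lattice of rank $n\ge2$.
\begin{enumerate}
\item We have $Z_1(s)=\zeta_{\Z^n}(s)H(s)$, where the Dirichlet series $H(s)$, given in \eqref{eq:H}, converges absolutely for $\Re(s)>n-1$ and is positive for real $s>n-1$.
\item The $m$-th coefficient of $R(s)$ is $O(m^{n-2+\epsilon})$ for every $\epsilon>0$.
\item If $n\ge3$, then $R(s)-\beta/(s-n+1)$ extends holomorphically to $\Re(s)>\max(n-2,n/2)$ for some $\beta\ge0$. We have $\beta=0$ if and only if $n$ is even and $G=O^+(V)$.
\end{enumerate}
In particular, $Z_1$ and $\zeta_L^G$ are meromorphic in $\Re(s)>n-1$. Their only pole there is at $s=n$, and it is simple with positive residue.
\end{thm}

By (2), every partial sum of the terms $Z_\rho$ with $\rho\neq\pm1$ is holomorphic in $\Re(s)>n-1$. Thus (1) and (2) prove \cite[Conjecture 7.2]{KLL}. (For odd $n$, the sum over improper isometries in that conjecture must be read without $\rho=-1$, since $Z_{-1}=Z_1$.)

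Next we compare $H(s)$ with an Euler product. Put $b(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $\Delta$ be the absolute value of the determinant of $b$ on $L$. We call a prime $p$ \emph{good} if $p\nmid\Delta$. For good $p$, put $\chi_p=0$ if $n$ is odd. If $n$ is even, put $\chi_p=1$ or $-1$ according as $L/pL$ is hyperbolic or not. Let $L=L_1,\dots,L_h$ represent the $G$-classes in the genus of $L$, and let $\m=\sum_i|G(L_i)|^{-1}$ be the mass.

\begin{thm}\label{thm:euler}
Let $L$ be as in Theorem \ref{thm:main}. There are polynomials $E_p\in\Q[x]$, depending only on $L_p$ and given for good $p$ by
\begin{equation}\label{eq:Ep}
E_p(x)=\frac12\prod_{\substack{0\le i\le n-2\\ i\ \mathrm{even}}}(1-p^ix)+\frac{1-\chi_pp^{n/2-1}x}{2}\prod_{\substack{0\le i\le n-2\\ i\ \mathrm{odd}}}(1-p^ix),
\end{equation}
such that $E(s)=\prod_pE_p(p^{-s})$ has the following properties.
\begin{enumerate}
\item $H(s)\le\m E(s)$ for real $s>n-1$, and $H(s)\sim\m E(s)$ as $s\downarrow n-1$.
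\item The series $|G(L)|Z_1(s)$ has an Euler product if and only if $h=1$. In that case it equals $\zeta_{\Z^n}(s)E(s)$.
\end{enumerate}
\end{thm}

Part (2) extends \cite[Theorem 1.6]{KLL}. Part (1) shows that the half-plane in Theorem \ref{thm:main} is optimal for every lattice.

\begin{thm}\label{thm:sharp}
Let $L$ be as in Theorem \ref{thm:main}. As $s\downarrow n-1$,
\[
Z_1(s)\sim-\frac{\kappa\,\m}{2\sqrt{s-n+1}}\prod_{i=2}^{n-1}\zeta(i),\qquad\text{where }\kappa=\prod_p\frac{E_p(p^{1-n})}{\sqrt{1-p^{-1}}}>0
\]
and the primes are taken in increasing order. Neither $Z_1$ nor $\zeta_L^G$ extends meromorphically to a neighborhood of $s=n-1$.
\end{thm}

\begin{thm}\label{thm:count}
If $L$ is positive definite of rank $n\ge3$, then
\[
\sum_{m\le X}a_m^G(L)=\frac zn\,\zeta(2)\cdots\zeta(n)H(n)\,X^n+O\bigl(X^{n-1}\sqrt{\log X}\bigr),
\]
and the error term is not $o(X^{n-1})$.
\end{thm}

We now turn to binary lattices. After scaling, an anisotropic binary lattice $L$ lies in a quadratic field $F$ with its norm form. Let $\oo_d$ be the order of conductor $d$ in $F$, and let $\psi_d$ be the Kronecker symbol of its discriminant. Let $C_d$ be the group of invertible fractional $\oo_d$-ideals modulo elements of positive norm, that is, the form class group. Let $A_d\subseteq C_d[2]$ consist of the classes of forms $ax^2+a'xy+a''y^2$ with $a$ odd and $a\mid a'$. Suppose that $L$ has multiplier ring $\oo_f$. For $de=f$ and $t\geq1$, put
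\begin{gather*}
S_d(t)=\{[J]\in C_d: J\subseteq\oo_dL \text{ an invertible $\oo_d$-ideal of index } t\},\\
\Phi_{d}(s)=\sum_{\gcd(k,e)=1}\frac{|C_{dk}|}{|C_d|}k^{-s},\qquad
\Psi_{d}(s)=\prod_{p\nmid 2e}\frac{1+\psi_d(p)^2p^{-s}}{1-p^{-s}}.
\end{gather*}
Finally, put $\Theta_d(s)=|A_d|^{-1}\sum_{j\ge1}|C_{2^jd}[2]|\,2^{-js}$ if $e$ is odd, and $\Theta_d(s)=0$ if $e$ is even.

\begin{thm}\label{thm:binary}
For every anisotropic binary $\Z$-lattice $L$ we have
\begin{align*}
\zeta_L^{\SL}(s)&=\sum_{de=f}\frac{\Phi_d(s)}{e^s}\sum_{t\ge1}\frac{|S_d(t)|}{t^s},\\
\zeta_L^{\GL}(s)&=\sum_{de=f}\frac{\Phi_d(s)}{2e^s}\sum_{t\ge1}\frac{|S_d(t)\cup S_d(t)^{-1}|}{t^s}\\
&\quad+\sum_{de=f}\frac{\Psi_d(s)}{2e^s}\sum_{t\ge1}\frac{|S_d(t)\cap C_d[2]|+\Theta_d(s)|S_d(t)\cap A_d|}{t^s}.
\end{align*}
If $L$ is definite, then
\begin{equation}\label{eq:Phi}
\Phi_d(s)=1-\frac2{|\oo_d^\times|}+\frac2{|\oo_d^\times|}\prod_{p\nmid e}\frac{1-\psi_d(p)p^{-s}}{1-p^{1-s}}.
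\end{equation}
\end{thm}

The case of imaginary $F$ and $f=1$ is \cite[Theorems 1.1 and 1.3]{KLL}. Our last result shows that definiteness cannot be dropped from Theorem \ref{thm:main}.

\begin{thm}\label{thm:indef}
Let $L$ be indefinite of rank $n\ge3$, and let $c(p^k)$ be the number of isometry classes of sublattices of index $p^k$ in $L_p$. Then
\[
\sum_{m\le X}a_m^G(L)\sim\frac{X(\log X)^2}{2}\prod_p\Bigl((1-p^{-1})^3\sum_{k\ge0}c(p^k)p^{-k}\Bigr),
\]
and the product converges to a positive number.
\end{thm}

\begin{rmk}
We do not determine the best power of $\log X$ in Theorem \ref{thm:count}. For real $F$ the series $\Phi_d$ involves unit indices of real quadratic orders, and we do not determine its abscissa of convergence.
\end{rmk}

\subsection{Organization and methodology}
In \cite{KLL} a sublattice $K$ is compared with the ideal that it generates. We compare it instead with its \emph{hull}, the intersection of all lattices in the genus of $L$ that contain $K$. Hulls are analogues, for a genus, of the multiple coincidence site lattices of crystallography \cite{BZ}. The hull determines $r(K)$ and inherits every automorphism of $K$. The key point, proved in Section \ref{sec:prelim}, is that only $O(m^{n-2+\epsilon})$ hulls have index $m$.

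Section \ref{sec:trivial} treats $Z_1$ and proves Theorem \ref{thm:euler}. It uses Chenevier's equidistribution theorem for Kneser neighbors \cite{Che}. Section \ref{sec:other} treats $R$. Only part (3) of Theorem \ref{thm:main} needs the counts of rational subspaces from \cite{Sch,FMT}; the proof of the conjecture itself is elementary. Section \ref{sec:binary} proves Theorem \ref{thm:binary}, Section \ref{sec:examples} gives examples, and Section \ref{sec:analytic} proves Theorems \ref{thm:sharp}, \ref{thm:count} and \ref{thm:indef}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
We refer to \cite{OM} for the arithmetic of lattices. In Sections \ref{sec:prelim}--\ref{sec:other}, $V$ is positive definite. Gram matrices, determinants and duals $K^\#$ are taken with respect to $b$. Implied constants may depend on $L$ and $\epsilon$, but not on the prime $p$. For a Dirichlet series we use the submultiplicative norm $\|\sum c_mm^{-s}\|_\sigma=\sum|c_m|m^{-\sigma}$. We write $\xi_{n,p}(s)=\prod_{i=0}^{n-1}(1-p^{i-s})^{-1}$ for the Euler factor of $\zeta_{\Z^n}(s)$.

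Let $\gen(L)$ be the genus of $L$ on $V$, and let $\gen(L_p)$ be the set of lattices on $V_p$ isometric to $L_p$. A lattice $K$ on $V$ is \emph{admissible} if it lies in a member of $\gen(L)$. In that case let $N(K)$ be the number of such members, $\widehat K$ their intersection, and $[L:K]$ the index of $K$ in any of them. The number $N(K)$ is finite because these lattices lie in $K^\#$. We call $\widehat K$ the \emph{hull} of $K$, and we call $K$ \emph{closed} if $K=\widehat K$. The same terms are used on $V_p$. Clearly
\begin{equation}\label{eq:hull}
(\widehat K)_p=\widehat{K_p},\quad N(K)=N(\widehat K)=\prod_pN(K_p),\quad r(K)=r(\widehat K),\quad O(K)\subseteq O(\widehat K).
\end{equation}

For a finite abelian $p$-group $A$, put $\mu(A)=(-1)^jp^{j(j-1)/2}$ if $A\cong(\Z/p)^j$ and $\mu(A)=0$ otherwise. This is the M\"obius function for subgroups. We shall use a case of Rota's closure theorem \cite{Rota}.

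\begin{lem}\label{lem:rota}
Let $\mathcal P$ be a finite set of lattices on $V_p$ with least element $M$, which contains every lattice between $M$ and any of its members. Let $K\mapsto K^c\supseteq K$ be an idempotent, inclusion preserving map of $\mathcal P$ to itself. For $J=J^c$ put $\eta(J)=\sum_{K^c=J}\mu(K/M)$. Then for every $J_1=J_1^c$,
\[
\sum_{J=J^c\subseteq J_1}\eta(J)=\delta_{M,J_1}.
\]
In particular, if $M^c\ne M$, then all $\eta(J)$ vanish and $\sum_{K\in\mathcal P}\mu(K/M)=0$.
\end{lem}
\begin{proof}
Since $K^c\subseteq J_1$ is equivalent to $K\subseteq J_1$, the sum equals $\sum_{M\subseteq K\subseteq J_1}\mu(K/M)$. The last claim follows by induction on $[J_1:M]$.
\end{proof}

\subsection{Closed sublattices}
Let $p$ be good. Then $L_p$ is self-dual, hence maximal. By the uniqueness of maximal lattices \cite[91:2]{OM}, a lattice $K$ on $V_p$ is admissible if and only if $Q(K)\subseteq\Z_p$. A subspace on which $Q$ vanishes is called \emph{singular}. With $k=\lfloor n/2\rfloor$, the number of singular subspaces of dimension $j\le k$ in $L/pL$ is
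\begin{equation}\label{eq:Ij}
I_j=\theta_j\prod_{i=1}^j\frac{p^{2(k-i+1)}-1}{p^i-1},\qquad
\theta_j=\begin{cases}1&n\text{ odd},\\ (p^{k-j}+\chi_p)/(p^k+\chi_p)&n\text{ even}.\end{cases}
\end{equation}
We put $\nu_p=I_1=1+p+\dots+p^{n-2}+\chi_pp^{n/2-1}$. For a singular subspace $T$, let $M_T\subseteq L_p$ be the preimage of $T^\perp$.

\begin{lem}\label{lem:good}
Let $p$ be good.
\begin{enumerate}
\item If $\dim T=j$, then $(M_T^\#/M_T,\,pQ)$ is a hyperbolic space of dimension $2j$ over $\F_p$, and $N(M_T)=\prod_{i=0}^{j-1}(1+p^i)$.
\item The closed sublattices of index $p$ in $L_p$ are the $\nu_p$ lattices $M_T$ with $\dim T=1$. Every closed $M\subsetneq L_p$ lies in one of them.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Hensel's lemma, $L_p=\langle e_1,f_1\rangle\perp\dots\perp\langle e_j,f_j\rangle\perp L_0$ with hyperbolic pairs $e_i,f_i$ such that the $e_i$ span $T$. We get $M_T$ on replacing each $f_i$ by $pf_i$. This gives the first claim, and $N(M_T)$ is the number of maximal singular subspaces of $M_T^\#/M_T$.

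(2) If $\dim T=1$, then $N(M_T)=2$, so $M_T$ is closed. A closed $M\subsetneq L_p$ lies in some $L'\ne L_p$ in $\gen(L_p)$. Choose $p^{-a}u\in L'$ with $a\ge1$ and $u$ primitive in $L_p$. Then $Q(u)$ and $b(u,M)$ lie in $p\Z_p$, so $M\subseteq M_{\langle u\rangle}$.
\end{proof}

\begin{prop}\label{prop:closed}
For every prime $p$ and all $k,j\ge1$, the number of closed $M\subseteq L_p$ such that $L_p/M$ has order $p^k$ and rank $j$ is
\[
O\bigl(k\,p^{k(n-2)-(j-1)(j-2)}\bigr).
\]
Consequently $L$ has $O(m^{n-2+\epsilon})$ closed sublattices of index $m$.
\end{prop}
\begin{proof}
The dual $M^\#$ is a sum of lattices isometric to $L_p^\#$. Since $\Delta L_p^\#\subseteq L_p$, it is generated by vectors $x$ with $\Delta^2Q(x)\in\Z_p$. Let $p^a$ be the exponent of $M^\#/L_p^\#\cong L_p/M$. One of these generators has order $p^a$ in this group. It equals $p^{-a}u$, where $u$ is primitive in $L_p^\#$ and
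\[
\Delta^2Q(u)\equiv0\pmod{p^a}.
\]
The gradient of $\Delta^2Q$ has bounded valuation at primitive vectors of $L_p^\#$, and has valuation zero if $p$ is good. By Hensel's lemma the congruence has $O(p^{a(n-1)})$ primitive solutions modulo $p^a$. Thus there are $O(p^{a(n-2)})$ possibilities for $L_p^\#+\Z_pp^{-a}u$.

For each of them fix $u$ and a decomposition $L_p^\#=\Z_pu\oplus C$. As $p^{-a}u\in M^\#\subseteq p^{-a}L_p^\#$, we have $M^\#=\Z_pp^{-a}u\oplus C'$ with $C\subseteq C'\subseteq\Q_pC$. The group $C'/C$ has order $p^{k-a}$ and rank $j-1$. There are $\binom{n-1}{j-1}_p\le4p^{(j-1)(n-j)}$ choices for its $p$-torsion subgroup. A lattice of rank $n-1$ has $\binom{t+n-2}{t}_p\le4p^{t(n-2)}$ overlattices of index $p^t$, so there are then at most $4p^{(k-a-j+1)(n-2)}$ choices for $C'$. Multiplying and summing over $1\le a\le k$ gives the first claim. The second follows from \eqref{eq:hull} and the divisor bound.
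\end{proof}

\subsection{Invariant sublattices}
Recall that the finite subgroups of $\GL_n(\Z)$ have bounded order.

\begin{lem}\label{lem:inv}
Let $\rho$ be an automorphism of finite order of a lattice $M$ of rank $n$, whose eigenvalues have multiplicity at most $t$. Then $M$ has $O(m^{t-1+\epsilon})$ $\rho$-stable sublattices of index $m$. The implied constant depends only on $n$ and $\epsilon$.
\end{lem}
\begin{proof}
Let $e$ be the order of $\rho$. Write $\Q M=\bigoplus_{\ell\mid e}V_\ell$, where the eigenvalues on $V_\ell$ have order $\ell$. The projections to the $V_\ell$ lie in $e^{-1}\Z[\rho]$. Hence for stable $K$, the lattice $K^\circ=\bigoplus(K\cap V_\ell)$ satisfies $eK\subseteq K^\circ\subseteq K$. So $K\mapsto K^\circ$ has bounded fibers, and $[M^\circ:K^\circ]/[M:K]$ lies in a finite set depending only on $n$.

Now $M\cap V_\ell$ is projective of some rank $t_\ell\le t$ over the integers of the $\ell$-th cyclotomic field $F_\ell$. By Hey's formula (see \cite{Sol2}), the direct sums of finite index submodules of the $M\cap V_\ell$ are enumerated by $\prod_\ell\prod_{i=0}^{t_\ell-1}\zeta_{F_\ell}(s-i)$. Its coefficients are $O(m^{t-1+\epsilon})$.
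\end{proof}

\subsection{Neighbors}
For good $p$, two members of $\gen(L)$ are \emph{$p$-neighbors} if their intersection has index $p$ in each. By Lemma \ref{lem:good}, the $p$-neighbors of $L'$ correspond bijectively to its closed sublattices of index $p$. Let $\nu_p(L',L'')$ be the number of them in the $G$-class of $L''$.

\begin{lem}\label{lem:neighbor}
For all $L',L''\in\gen(L)$ we have $\sum_p\nu_p(L',L'')p^{1-n}=\infty$.
\end{lem}
\begin{proof}
We may assume $G=O^+(V)$. For $n\ge3$ we use \cite[Theorem 5.9]{Che}, which gives the following. Let $\mathcal U\subseteq O_V(\A_f)$ be a compact open subgroup, and let $x,y\in O(V)\backslash O_V(\A_f)/\mathcal U$. Let $p\to\infty$ through the primes for which the $p$-neighbors of $x$ lie in the spinor genus of $y$. Then the proportion of these neighbors in the class $y$ tends to the mass of $y$ divided by the mass of its spinor genus.

Take $\mathcal U=O^+(L\otimes\Z_2)\times\prod_{p>2}O(L_p)$, so that the double cosets are the proper classes in $\gen(L)$. The proper spinor genera are permuted transitively by a finite quotient of $\A_f^\times/\Q_{>0}$, and passage to a $p$-neighbor acts as a uniformizer at $p$. By Dirichlet's theorem the primes in question have positive density. Thus $\nu_p(L',L'')\gg p^{n-2}$ on a set of primes of positive density.

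For $n=2$, identify $V$ with an imaginary quadratic field. Hilbert's Theorem 90, applied locally, gives $L''=\mathfrak a\bar{\mathfrak a}^{-1}L'$ for an invertible ideal $\mathfrak a$ of the multiplier ring of $L'$. The good split primes $p=\mathfrak p\bar{\mathfrak p}$ with $[\mathfrak p]=[\mathfrak a]$ have positive density \cite[Theorem 9.12]{Cox}. For these, $\mathfrak p\bar{\mathfrak p}^{-1}L'$ is a $p$-neighbor of $L'$ properly isometric to $L''$.
\end{proof}

\section{Calculating the trivial rotational terms}\label{sec:trivial}

\subsection{Grouping sublattices by their hulls}
For a closed lattice $M$ on $V_p$, put
\[
w_M(s)=\xi_{n,p}(s)^{-1}\sum_{\widehat K=M}[L_p:K]^{-s}.
\]
This depends only on the isometry class of $M$. The local series $\xi_{n,p}(s)$ converges for $\Re(s)>n-1$. Hence
\begin{equation}\label{eq:prob}
w_M(s)>0\quad\text{and}\quad\sum_{M\subseteq L_p}w_M(s)=1\qquad\text{for real }s>n-1.
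\end{equation}
Here and below, sums involving $w_M$ run over closed lattices.

\begin{prop}\label{prop:w}
For every $p$ and every $\sigma>n-2$, the sum $\sum_{M\subseteq L_p}\|w_M\|_\sigma$ is finite. For good $p$, let $w_M^0(s)$ be $1-\nu_pp^{-s}$, $p^{-s}$ or $0$ according as $[L_p:M]$ is $1$, $p$ or larger. Then
\[
\sum_{M\subseteq L_p}\|w_M-w_M^0\|_{n-1}=O(p^{-2}).
\]
\end{prop}
\begin{proof}
For every $K$ we have $\xi_{n,p}(s)^{-1}=\sum_{J\subseteq K}\mu(K/J)[K:J]^{-s}$. Therefore
\[
w_M(s)=\sum_{J\subseteq M}\eta(J,M)[L_p:J]^{-s},\qquad \eta(J,M)=\sum_{K\supseteq J,\ \widehat K=M}\mu(K/J).
\]
By Lemma \ref{lem:rota}, $\eta(J,M)=0$ unless $J$ is closed, and $\eta$ is the M\"obius function of the poset of closed lattices. For good $p$, the terms with $[L_p:J]\le p$ make up $w_M^0$.

Let $W_k$ be the sum of $|\eta(J,M)|$ over closed $J\subseteq M\subseteq L_p$ with $[L_p:J]=p^k$. If $L_p/J$ has rank $j$, then
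\[
\sum_M|\eta(J,M)|\le\sum_{J\subseteq K\subseteq L_p}|\mu(K/J)|=\prod_{i=0}^{j-1}(1+p^i)\ll p^{j(j-1)/2}.
\]
As $j(j-1)/2-(j-1)(j-2)\le1$ for all integers $j$, Proposition \ref{prop:closed} gives $W_k\ll kp^{k(n-2)+1}$ for $k\ge1$. This proves the first claim, and shows that $\sum_{k\ge3}W_kp^{-k(n-1)}\ll p^{-2}$.

It remains to prove $W_2\ll p^{2(n-2)}$ for good $p$. Suppose that a closed $J$ of index $p^2$ lies in $t_J$ closed sublattices of index $p$. Then
\[
\sum_M|\eta(J,M)|=1+t_J+|t_J-1|\le4+2t_J(t_J-1).
\]
Any two of these sublattices determine $J$, so $\sum_Jt_J(t_J-1)\le\nu_p^2$. By Proposition \ref{prop:closed} there are $O(p^{2(n-2)})$ lattices $J$, and the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(1)]
By \eqref{eq:hull} we have $Z_1(s)=\zeta_{\Z^n}(s)H(s)$ with
\begin{equation}\label{eq:H}
H(s)=\sum_{M\subseteq L\ \mathrm{closed}}\frac1{r(M)}\prod_pw_{M_p}(s).
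\end{equation}
For $\sigma>n-1$, Proposition \ref{prop:w} gives
\[
\|H\|_\sigma\le\prod_p\sum_{M\subseteq L_p}\|w_M\|_\sigma\ll\prod_{p\ \mathrm{good}}\bigl(1+2\nu_pp^{-\sigma}+O(p^{-2})\bigr)<\infty.
\]
So \eqref{eq:H} holds throughout $\Re(s)>n-1$. For real $s$ its terms are positive by \eqref{eq:prob}.
\end{proof}

\subsection{The polynomials $E_p$}
Define a power series $E_p\in\Q[[x]]$ by
\begin{equation}\label{eq:defE}
E_p(p^{-s})=\sum_{M\subseteq L_p}\frac{w_M(s)}{N(M)}=\xi_{n,p}(s)^{-1}\sum_{K\subseteq L_p}\frac{[L_p:K]^{-s}}{N(K)}.
\end{equation}
By Proposition \ref{prop:w} and continuity, the numbers $w_M(n-1)$ are nonnegative with sum $1$. Hence
\begin{equation}\label{eq:Epos}
0<E_p(p^{-s})\le1\qquad\text{for real }s\ge n-1.
\end{equation}

For good $p$, the last sum in \eqref{eq:defE} is a local mass series for all integral lattices on $V_p$. Closely related series were studied by Ibukiyama and Saito \cite{IS} and by Hanke \cite{Han}, and the shape of \eqref{eq:Ep} is familiar from their work. We give a direct argument.

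\begin{prop}\label{prop:E}
Each $E_p$ is a polynomial, and \eqref{eq:Ep} holds for good $p$.
\end{prop}
\begin{proof}
For admissible $M$, let $\mathcal P_M$ be the set of admissible $K$ with $M\subseteq K\subseteq p^{-1}M$, and put $\lambda(M)=\sum_{K\in\mathcal P_M}\mu(K/M)$. We first show that
\begin{equation}\label{eq:lambda}
E_p(p^{-s})=\sum_{M\subseteq L_p}\frac{\lambda(M)}{N(M)}[L_p:M]^{-s}.
\end{equation}
Give the unimodular group $O(V_p)$ the Haar measure with $\vol O(L_p)=1$, and put $t(K,M)=\vol\{\gamma:\gamma K\subseteq M\}$. Then $M$ contains $t(K,M)/\vol O(K)$ lattices isometric to $K$, and $K$ lies in $t(K,M)/\vol O(M)$ lattices isometric to $M$. In particular, summing over sublattices of $L_p$ with weight $1/N(K)$ amounts to summing over admissible classes $[K]$ with weight $1/\vol O(K)$. By M\"obius inversion, the sum of $\lambda(M)$ over admissible $M\supseteq K$ is $1$. Thus, as formal series,
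\begin{align*}
\sum_{[K]}\frac{[L_p:K]^{-s}}{\vol O(K)}&=\sum_{[K],[M]}\frac{\lambda(M)\,t(K,M)\,[L_p:K]^{-s}}{\vol O(K)\vol O(M)}\\
&=\xi_{n,p}(s)\sum_{[M]}\frac{\lambda(M)[L_p:M]^{-s}}{\vol O(M)},
\end{align*}
which is \eqref{eq:lambda}.

\smallskip\noindent\textbf{Case 1) $p$ is good.}
Suppose that $\lambda(M)\ne0$ and that $L_p/M$ has rank $j$. Let $A$ be the $p$-torsion subgroup of $M^\#/M$. Since $M^\#/L_p\cong L_p/M$, we have $\dim A\le2j$. Let $A_0$ be the span of the zeros of $Q\colon A\to\Q_p/\Z_p$. Then $(A_0,pQ)$ is a quadratic space over $\F_p$ whose singular subspaces correspond to the members of $\mathcal P_M$.

The radical $A_1$ of its bilinear form contains no singular vector $x\ne0$. Otherwise Lemma \ref{lem:rota}, with $K^c=K+\Z_px$, would give $\lambda(M)=0$. Hence the $p$-torsion of $L_p/M$, which is singular of dimension $j$, injects into the nondegenerate bilinear space $A_0/A_1$. This forces $\dim A_0/A_1\ge2j$, so $A_1=0$ and $A_0=A$. Thus $A$ splits off $M^\#/M$ orthogonally. The complement has no $p$-torsion, so $M^\#/M=A$. It follows that $T=pM^\#/pL_p$ is a singular subspace of $L_p/pL_p$, and $M=M_T$.

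Conversely, by Lemma \ref{lem:good}, $\lambda(M_T)$ is the sum of $\mu(T')$ over the singular subspaces $T'$ of a hyperbolic space of dimension $2j$. By the Solomon--Tits theorem \cite{Sol1} for type $D_j$, this sum is $(-1)^jp^{j(j-1)}$; the cases $j\le1$ are immediate. Now \eqref{eq:Ij} and \eqref{eq:lambda} give, with $k=\lfloor n/2\rfloor$,
\[
E_p(x)=\frac12\sum_{j=0}^k(-1)^jp^{j(j-1)}\binom kj_{p^2}(1+p^j)\theta_j\,x^j.
\]
For odd $n$, the $q$-binomial theorem turns this into \eqref{eq:Ep}. For even $n$ it does so after we insert
\[
\binom kj_{p^2}(1+p^j)\theta_j=\binom kj_{p^2}+p^j\binom{k-1}j_{p^2}+\chi_pp^{k-j}\binom{k-1}{j-1}_{p^2}.
\]

\smallskip\noindent\textbf{Case 2) $p$ is arbitrary.}
We show that $\lambda(M)=0$ when $[L_p:M]$ is large, using two facts.
\begin{itemize}[leftmargin=2em]
\item[(a)] Integral symmetric matrices $S,S'$ with $\det S\ne0$ and $S'\equiv S\pmod{4p\det S}$ are equivalent over $\Z_p$. Indeed $S'=S(1+4pY)$ with $Y$ integral, and the binomial series $(1+4pY)^{1/2}$ is an equivalence.
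\item[(b)] A lattice $\Lambda$ with $Q(\Lambda)\subseteq\Z_p$ and determinant $d$ represents every lattice $J$ on $\Q_p\Lambda$ with $Q(J)\subseteq d^2\Z_p$. Indeed $d^{-1}J$ embeds in a maximal lattice containing $\Lambda$, and that lattice lies in $\Lambda^\#\subseteq d^{-1}\Lambda$.
\end{itemize}
If $[L_p:M]$ is large, we can cut a Jordan splitting of $M$ to get
\[
M=M_1\perp M_2,\qquad M_2\ne0,\qquad Q(M_2)\subseteq4p^3\Delta^2\delta^2\Z_p,
\]
where $\delta=\det M_1$, and $\delta=1$ if $M_1=0$. For if no cut has this property, then the scale of each Jordan component is bounded in terms of the preceding ones.

Let $K\in\mathcal P_M$, and let $K_1\supseteq M_1$ be its projection to $\Q_pM_1$. A basis of $K_1$ and a lift of it to $K$ have Gram matrices congruent modulo $4p\delta$. So the Gram matrix of $K_1$ is integral, and its determinant divides $\delta$. By (a), $K_1$ embeds in $K$, hence in $L_p$. Its orthogonal complement in $L_p$ has determinant dividing $\Delta\delta$, and spans a space isometric to $\Q_pM_2$ by Witt's theorem. By (b) this complement represents $p^{-1}M_2$. Therefore $K^c=K+p^{-1}M_2=K_1\perp p^{-1}M_2$ is admissible, and Lemma \ref{lem:rota} gives $\lambda(M)=0$.
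\end{proof}

\subsection{Comparing the class with the genus}

\begin{lem}\label{lem:mass}
Let $u\ge0$ be a function on admissible lattices which is constant on genera. Then
\[
\sum_{M\subseteq L}\frac{u(M)}{r(M)}=\sum_{i=1}^h\frac1{|G(L_i)|}\sum_{\substack{M\subseteq L_i\\ r(M)>0}}\frac{u(M)}{N(M)}\le\m\sum_{M\subseteq L}\frac{u(M)}{N(M)}.
\]
\end{lem}
\begin{proof}
Let $r_i(M)=\#\{\gamma\in G:\gamma M\subseteq L_i\}$. The class of $M$ contains $r_i(M)/|G(M)|$ sublattices of $L_i$, and $N(M)=\sum_ir_i(M)/|G(L_i)|$. So each class with $r(M)>0$ contributes $u(M)/|G(M)|$ to both sides of the equality. If the condition $r(M)>0$ is dropped, the inner sum no longer depends on $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:euler}]
The claims on $E_p$ are Proposition \ref{prop:E}. Let $s>n-1$ be real.

(1) Put $u(M)=\prod_pw_{M_p}(s)$ for closed $M$, and $u(M)=0$ otherwise. By \eqref{eq:defE}, the weights $u(M)/(N(M)E(s))$ define a probability measure on the closed sublattices of $L_i$, under which the $M_p$ are independent. Let $P_i(s)$ be the probability that $r(M)>0$. Lemma \ref{lem:mass} says that
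\[
H(s)=E(s)\sum_{i=1}^h\frac{P_i(s)}{|G(L_i)|}\le\m E(s).
\]
For good $p$, consider the event that $M_p=(L_i\cap L')_p$ for some $p$-neighbor $L'$ of $L_i$ in the class of $L$. It implies $M\subseteq L'$, and so $r(M)>0$. By Proposition \ref{prop:w} its probability is $\frac12\nu_p(L_i,L)p^{-s}+O(p^{-2})$, uniformly in $s$. By independence,
\[
1-P_i(s)\ll\exp\Bigl(-\frac12\sum_p\nu_p(L_i,L)p^{-s}\Bigr).
\]
By Lemma \ref{lem:neighbor}, this tends to $0$ as $s\downarrow n-1$.

(2) The quotient $r(M)/|G(L)|$ counts the lattices in the class of $L$ that contain $M$. If $h=1$ it equals $N(M)$, so $|G(L)|H(s)=E(s)$.

Conversely, suppose that $h\ge2$ and that $|G(L)|Z_1(s)$ has an Euler product. Then so does $|G(L)|H(s)$. By \eqref{eq:H} its Euler factor is
\[
H_p(s)=\sum_Mw_{M_p}(s)\frac{|G(L)|}{r(M)},
\]
summed over closed $M\subseteq L$ of $p$-power index. Termwise, $H_p(s)\ge E_p(p^{-s})$. For good $p$ there are at least $\nu_p(L,L_h)$ closed $M$ of index $p$ with $r(M)=|G(L)|$ and $N(M)=2$. Hence
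\[
H_p(s)-E_p(p^{-s})\ge\tfrac12\nu_p(L,L_h)p^{-s}+O(p^{-2}).
\]
By \eqref{eq:Epos} and Lemma \ref{lem:neighbor}, $H(s)/E(s)\to\infty$ as $s\downarrow n-1$. This contradicts (1).
\end{proof}

\section{Calculating the remaining terms}\label{sec:other}

\subsection{A bound for all nontrivial terms}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(2)]
Since $r(K)\geq1$, it suffices to count pairs $(K,\rho)$ with $[L:K]=m$ and $\rho\in O(K)\setminus\{\pm1\}$. Let $d\mid m$ be the index of $\widehat K$. By Proposition \ref{prop:closed} there are $O(d^{n-2+\epsilon})$ choices for $\widehat K$. By \eqref{eq:hull} we have $\rho\in O(\widehat K)$, which leaves $O(1)$ choices for $\rho$. The eigenvalues of $\rho$ have multiplicity at most $n-1$, so Lemma \ref{lem:inv} leaves $O((m/d)^{n-2+\epsilon})$ choices for $K\subseteq\widehat K$. Summing over $d$ gives the bound.
\end{proof}

For the rest of this section let $n\ge3$. Implied constants may also depend on $\sigma$. A \emph{symmetry} is a reflection in a hyperplane.

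\subsection{The reflection terms}
For a symmetry $\tau$ we define $Z_\tau$ by the formula of the introduction, even if $\tau\notin G$.

\begin{prop}\label{prop:refl}
The Dirichlet series $\zeta(s-n+2)^{-1}\sum_\tau Z_\tau(s)$, with $\tau$ running over all symmetries, converges absolutely for $\Re(s)>\max(n-2,n/2)$. It is positive at $s=n-1$.
\end{prop}
\begin{proof}
Let $\sigma>n-2$. Write $\tau x=x-b(x,v)Q(v)^{-1}v$ with $v$ primitive in $L$. Then $L^\tau:=L\cap\tau L$ consists of the $x\in L$ with $Q(v)\mid b(x,v)$. Since $b(L,v)\supseteq\Delta\Z$, we have $[L:L^\tau]\ge Q(v)/\Delta$. For closed $M\subseteq L_p$ put
\[
g_M(s)=(1-p^{n-2-s})\sum_{\widehat K=M,\ \tau K=K}[L_p:K]^{-s},\qquad B_p=\sum_M\|g_M\|_\sigma.
\]
As in \eqref{eq:H},
\begin{equation}\label{eq:Ztau}
\frac{Z_\tau(s)}{\zeta(s-n+2)}=\sum_{M\subseteq L\ \mathrm{closed}}\frac1{r(M)}\prod_pg_{M_p}(s),
\end{equation}
and the norm of this series is at most $\prod_pB_p$. The following estimates are uniform in $v$.

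By Lemma \ref{lem:inv}, the stable sublattices $K$ of any stable lattice $J$ on $V_p$ satisfy $\sum[J:K]^{-\sigma}\ll1$. Every stable sublattice of $L_p$ lies in $L_p^\tau$, so $B_p\ll[L_p:L^\tau_p]^{-\sigma}$ for all $p$.

Now let $p\nmid2\Delta Q(v)$. Then $L_p$ and its stable sublattices split along $v$ and $v^\perp$. Hence $\sum_Mg_M(s)=\xi_{1,p}(s)\xi_{n-2,p}(s)$, which has norm $1+O(p^{n-3-\sigma})$. By Lemma \ref{lem:good}, a stable $K$ with $\widehat K\ne L_p$ lies in $M_T\cap M_{\tau T}$ for a singular line $T$. This intersection has index $p$ for the $O(p^{n-3})$ singular lines orthogonal to $v$, and index $p^2$ for the others. Therefore
\[
\sum_{M\ne L_p}\|g_M\|_\sigma\ll p^{n-3-\sigma}+p^{n-2-2\sigma}\ll p^{n-3-\sigma},
\]
and $B_p=1+O(p^{n-3-\sigma})$.

Altogether $\prod_pB_p\ll Q(v)^{-\sigma+\epsilon}$, which is summable over $v$ if $\sigma>n/2$ and $\epsilon$ is small. At $s=n-1$ all terms of \eqref{eq:Ztau} are nonnegative, and the term $M=L^\tau$ is positive.
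\end{proof}

\subsection{The other isometries}
Let $F$ be a number field. Give $V\otimes F$ the Euclidean norm $\|y\|^2=\sum_{\iota}\|\iota y\|^2$, where $\iota$ runs over all embeddings $F\to\mathbb C$ and $V\otimes\mathbb C$ carries the Hermitian extension of $Q$. The \emph{height} $\mathcal H(W)$ of an $F$-subspace $W$ is the covolume of the $\Z$-lattice $W\cap(L\otimes\oo_F)$. Up to bounded factors it is the Pl\"ucker height relative to $F$ \cite{Sch}. We need two known results.
\begin{itemize}[leftmargin=2em]
\item[(i)] There are $O(X^n)$ subspaces $U\subseteq V$ with $\mathcal H(U)\le X$, and $\mathcal H(U^\perp)\asymp\mathcal H(U)$ \cite{Sch}.
\item[(ii)] The sum of $\mathcal H(W)^{-\sigma}$ over the singular subspaces $W\subseteq V\otimes F$ of dimension $k\geq1$ converges for $\sigma>n-k-1$.
\end{itemize}
For (ii), the anticanonical height zeta function of a flag variety over a number field converges for $\Re(s)>1$ by \cite{FMT}. If $W$ exists, then each of the at most two components of the variety of singular $k$-spaces is a flag variety of $SO(V\otimes F)$. By adjunction, its anticanonical bundle is the $(n-k-1)$-th power of the Pl\"ucker bundle.

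\begin{prop}\label{prop:other}
The sum of the $Z_\rho(s)$, over all $\rho\in G$ such that neither $\rho$ nor $-\rho$ is the identity or a symmetry, converges absolutely for $\Re(s)>n-2$.
\end{prop}
\begin{proof}
Let $\sigma>n-2$. Since $|O(K)|$ is bounded, it suffices to bound $\sum[L:K]^{-\sigma}$ over the $K\subseteq L$ having such an automorphism $\rho$. Let $\ell\ge2$ be the largest order of an eigenvalue of $\rho$, and let $U=V_\ell$ as in Lemma \ref{lem:inv}. Let $\rho'$ act as $\rho$ on $U$ and trivially on $U^\perp$. If $\ell=2$, then $2\le\dim U\le n-2$. So for every $\ell$, the eigenvalues of $\rho'$ have multiplicity at most $n-2$.

As in Lemma \ref{lem:inv}, we lose only a bounded factor on replacing $K$ by the $\rho'$-stable lattice $(K\cap U)\perp(K\cap U^\perp)$. This lies in $\Lambda\perp(L\cap U^\perp)$, where $\Lambda$ is the largest $\rho'$-stable sublattice of $L\cap U$. By Lemma \ref{lem:inv}, each $\rho'$ contributes
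\[
O\bigl(\operatorname{covol}(\Lambda)^{-\sigma}\,\mathcal H(U^\perp)^{-\sigma}\bigr).
\]

If $\ell=2$, then $\rho'$ is determined by $U$ and contributes $O(\mathcal H(U)^{-2\sigma})$. Here $n\ge4$, so $2\sigma>n$, and the sum converges by (i).

If $\ell\ge3$, let $\omega$ be a primitive $\ell$-th root of unity and $F=\Q(\omega)$. The eigenspace $W=\ker(\rho'-\omega)\subseteq V\otimes F$ is singular because $\omega^2\ne1$. It determines $\rho'$, since its Galois conjugates span $U\otimes F$. The operator $\pi=\sum_{j=0}^{\ell-1}\omega^{-j}\rho'^j$ maps $\Lambda$ into $W\cap(L\otimes\oo_F)$, which has the same $\Z$-rank. The conjugates of $\pi/\ell$ are the orthogonal projections to the eigenspaces in $U\otimes\mathbb C$, so $\|\pi x\|^2=\ell^2Q(x)$ for $x\in U$. Hence $\mathcal H(W)\ll\operatorname{covol}(\Lambda)$. As $\mathcal H(U^\perp)\gg1$ and $\ell$ is bounded, the sum converges by (ii).
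\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,(3)]
The elements $\pm\tau$ contribute $2\sum_\tau Z_\tau$ to $R$ if $G=O(V)$. If $G=O^+(V)$, they contribute $\sum_\tau Z_\tau$ for odd $n$ and nothing for even $n$. Now apply Propositions \ref{prop:refl} and \ref{prop:other}.
\end{proof}

\section{Calculating zeta functions of binary lattices}\label{sec:binary}

We keep the notation of Theorem \ref{thm:binary}. A lattice in $F$ has \emph{conductor} $g$ if its multiplier ring is $\oo_g$. It is then an invertible, hence locally principal, $\oo_g$-ideal. The rotations of $F$ are the multiplications by elements of norm $1$, and the reflections are their composites with conjugation. So two sublattices of $L$ of equal index are properly isometric exactly when they have the same conductor $g$ and the same class in $C_g$. Conjugation acts on $C_g$ by inversion. In particular, $[K]\in C_g[2]$ if and only if $K$ is stable under a reflection.

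Let $\pi\colon C_{dk}\to C_d$ be the surjection $[K]\mapsto[\oo_dK]$. The next lemma is a lattice version of the known description of isogenies between CM elliptic curves; compare \cite{Kani}.

\begin{lem}\label{lem:classes}
Write $f=de$ and $g=dk$ with $\gcd(e,k)=1$. Every sublattice of $L$ of conductor $g$ has index $ekt$ for some integer $t\geq1$. The classes of those of index $ekt$ form the set $\pi^{-1}(S_d(t))$.
\end{lem}
\begin{proof}
Let $K$ have conductor $g$. Since $\oo_f\oo_g=\oo_d$, we have $K\subseteq L$ if and only if $\oo_dK\subseteq L$. The largest $\oo_d$-submodule of $\oo_f=\Z+e\oo_d$ is $e\oo_d$, so the largest one of $L$ is $e\oo_dL$. Thus $K\subseteq L$ if and only if $J=e^{-1}\oo_dK$ lies in $\oo_dL$. In that case
\[
[L:K]=[L:e\oo_dL]\,[\oo_dL:J]\,[\oo_dK:K]=e\,[\oo_dL:J]\,k.
\]
Finally, as $K$ runs over its class, $J$ runs over the class $\pi([K])$.
\end{proof}

\begin{lem}\label{lem:ambiguous}
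The group $\pi(C_{dk}[2])$ is $C_d[2]$ if $k$ is odd, and $A_d$ if $k$ is even.
\end{lem}
\begin{proof}
Let $J$ be an invertible $\oo_d$-ideal stable under a reflection $\tau$. Let $x$ generate $J_p$, and put $x_\pm=(x\pm\tau x)/2$. The norm of $x$ is the sum of the norms of $x_\pm$. So if $x_\pm\in J_p$, then one of the eigenvectors $x_\pm$ generates $J_p$. This always applies for odd $p$.

The lattice $J_2$ is generated by an eigenvector of some such $\tau$ if and only if $[J]\in A_d$. Indeed, the first basis vector of a form $ax^2+a'xy+a''y^2$ attached to $J$ is an eigenvector of a reflection of $J$ exactly when $a\mid a'$, and it generates $J_2$ exactly when $a$ is odd.

Suppose that $J_p$ is generated by an eigenvector $v_p$ of $\tau$ for each $p\mid k$. Define $K$ by $K_p=\oo_{dk,p}v_p$ for $p\mid k$, and $K_p=J_p$ otherwise. Since $\tau(\alpha v)=\bar\alpha\tau(v)$, the lattice $K$ is $\tau$-stable. Also $\oo_dK=J$, so $[J]\in\pi(C_{dk}[2])$.

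It remains to show that $\pi(C_{dk}[2])\subseteq A_d$ for even $k$. Let $K$ be $\tau$-stable of conductor $dk$, let $J=\oo_dK$, and let $x$ generate $K_2$. Then $\tau x=ux$ with $u\in\oo_{dk,2}^\times\subseteq1+2\oo_{d,2}$. Hence $x_\pm\in J_2$, and $[J]\in A_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
Put $T=\pi^{-1}(S_d(t))\subseteq C_{dk}$. By Lemma \ref{lem:classes}, $\zeta_L^{\SL}(s)$ is the sum of $|T|(ekt)^{-s}$ over $de=f$, $\gcd(k,e)=1$ and $t\ge1$. The fibers of $\pi$ have $|C_{dk}|/|C_d|$ elements, and the first formula follows.

For $\zeta_L^{\GL}$ we replace $|T|$ by the number of inversion orbits meeting $T$, which is
\[
\tfrac12|T\cup T^{-1}|+\tfrac12|T\cap C_{dk}[2]|.
\]
The first term is summed as before. For the second, with $A=\pi(C_{dk}[2])$ given by Lemma \ref{lem:ambiguous}, we have
\[
|T\cap C_{dk}[2]|=|S_d(t)\cap A|\cdot|C_{dk}[2]|/|A|.
\]
Write $k=2^jk'$ with $k'$ odd. Gauss's count of genera gives
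\[
|C_{dk}[2]|=|C_{2^jd}[2]|\prod_{p\mid k'}\bigl(1+\psi_d(p)^2\bigr).
\]
The sum over $k'$ now produces $\Psi_d$, and the sum over $j\ge1$ produces $\Theta_d$.

Finally, \eqref{eq:Phi} follows from the formula \cite[Corollary 7.28]{Cox}
\[
\frac{|C_{dk}|}{|C_d|}=\frac k{[\oo_d^\times:\oo_{dk}^\times]}\prod_{p\mid k}\Bigl(1-\frac{\psi_d(p)}p\Bigr),
\]
because $|\oo_{dk}^\times|=2$ when $F$ is imaginary and $k>1$.
\end{proof}

\section{Explicit computations}\label{sec:examples}
We take $G=O(V)$. Both lattices below have class number one, so Theorem \ref{thm:euler}\,(2) applies.

\subsection{The cubic lattice}
Let $Q=x_1^2+x_2^2+x_3^2$ on $\Z^3$. Here $\Z_2^3=\{v:Q(v)\in\Z_2\}$ is stable under all $2$-adic isometries, so $E_2=1$. Therefore
\[
Z_1(s)=\frac{\zeta(s)\zeta(s-1)\zeta(s-2)}{48}\prod_{p>2}\Bigl(1-\frac{p+1}{2p^s}\Bigr).
\]
For instance, the coefficient of $3^{-s}$ is $\frac{11}{48}=\frac1{16}+\frac18+\frac1{24}$, in agreement with the automorphism groups of the three classes of index $3$. By Theorem \ref{thm:count}, the number of isometry classes of sublattices of index at most $X$ is
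\[
\frac{\zeta(2)\zeta(3)}{72}\prod_{p>2}\Bigl(1-\frac{p+1}{2p^3}\Bigr)X^3+O\bigl(X^2\sqrt{\log X}\bigr).
\]

\subsection{The root lattice $\mathsf E_8$}
With $Q(v)=\frac12v\cdot v$, every prime is good and $\chi_p=1$. Hence $Z_1(s)=\zeta_{\Z^8}(s)E(s)/696729600$, where
\[
2E_p(x)=(1-x)(1-p^2x)(1-p^4x)(1-p^6x)+(1-px)(1-p^3x)^2(1-p^5x).
\]

\section{Analytic properties of the zeta functions}\label{sec:analytic}

\subsection{The singularity at $s=n-1$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For good $p$ and $s\ge n-1$ we have $E_p(p^{-s})=1-\frac12\nu_pp^{-s}+O(p^{-2})$. So the Euler factors of $E(s)\zeta(s-n+2)^{1/2}$ are $1+O(p^{-2})$ if $n\ge3$. If $n=2$ they are $1-\frac12\chi_pp^{-s}+O(p^{-2})$, and $p\mapsto\chi_p$ is a nontrivial Dirichlet character. In both cases the product tends to $\kappa$ as $s\downarrow n-1$, and $\kappa>0$ by \eqref{eq:Epos}. Moreover,
\[
\zeta_{\Z^n}(s)\sim\frac{\zeta(0)}{s-n+1}\prod_{i=2}^{n-1}\zeta(i).
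\]
Theorem \ref{thm:euler}\,(1) now gives the asymptotic formula. In particular $Z_1$ is not meromorphic at $n-1$. For $n\ge3$ the same follows for $\zeta_L^G$, since $R$ is meromorphic there by Theorem \ref{thm:main}\,(3).

Let $n=2$, and put $P(s)=\prod_{p\ \mathrm{split}}(1-p^{-s})$. The norms of the ideals of $\oo_F$, counted without multiplicity, have the Dirichlet series $D(s)=\zeta_F(s)P(s)\asymp(s-1)^{-1/2}$. If $S_d(t)\neq\emptyset$, then $t$ is such a norm. Hence every sum over $t$ in Theorem \ref{thm:binary} is $O(D(s))$ as $s\downarrow1$. Each ideal can be moved into any given class on multiplying it by one of finitely many fixed ideals. Therefore $\sum_t|S_1(t)\cap C_1[2]|t^{-s}\gg D(s)$. By \eqref{eq:Phi}, the continuation of $\Phi_d$ is holomorphic at $s=1$, whereas $\Psi_d(s)\asymp(s-1)^{-2}$. Thus $\zeta_L^{\GL}(s)\asymp(s-1)^{-5/2}$, and $\zeta_L^{\GL}$ is not meromorphic at $s=1$.

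Finally let $n=2$ and $G=O^+(V)$. If $|\oo_F^\times|=2$, then $R=0$. Otherwise $F$ is $\Q(i)$ or $\Q(\sqrt{-3})$, and only the classes of conductor $1$ contribute to $R$. Lemma \ref{lem:classes} gives
\[
R(s)=(1-2/|\oo_F^\times|)f^{-s}D(s).
\]
By Proposition \ref{prop:E} and \eqref{eq:Epos}, $E(s)/P(s)$ is a finite product with a positive rational value at $s=1$. So $R(s)/Z_1(s)$ tends to a nonzero rational multiple of $\operatorname{Res}_{s=1}\zeta_F(s)$, which is $\pi/4$ or $\pi/\sqrt{27}$. This limit is irrational, hence different from $-2$. Thus $|\zeta_L^{\SL}(s)|\asymp(s-1)^{-1/2}$, which completes the proof.
\end{proof}

\subsection{Growth in the definite case}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Theorem \ref{thm:main}\,(3) and the Wiener--Ikehara theorem, the coefficients of $R$ up to $X$ have sum $O(X^{n-1})$. Write $Z_1(s)=\zeta(s-n+1)Y(s)$, where
\[
Y(s)=\sum_{d\ge1}y_dd^{-s}=\sum_{M\subseteq L\ \mathrm{closed}}\frac1{r(M)}\prod_p\xi_{n-1,p}(s)w_{M_p}(s).
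\]
Let $n-1<\sigma\le n$. Apply Lemma \ref{lem:mass} with $u(M)=\prod_p\|\xi_{n-1,p}w_{M_p}\|_\sigma$ for closed $M$, and $u(M)=0$ otherwise. This gives
\[
\|Y\|_\sigma\le\m\prod_p\sum_{M\subseteq L_p}\frac{\|\xi_{n-1,p}w_M\|_\sigma}{N(M)}.
\]
By Proposition \ref{prop:w}, the factors with $p\mid\Delta$ are bounded. Let $p$ be good. Since $n\ge3$, up to errors of norm $O(p^{-2})$ we have $\xi_{n-1,p}(s)=1+p^{n-2-s}$ and $w_{L_p}(s)=1-p^{n-2-s}$. So $M=L_p$ contributes $1+O(p^{-2})$. The other $M$ contribute $\frac12p^{n-2-\sigma}+O(p^{-2})$ in total. Hence
\[
\|Y\|_\sigma\ll\zeta(\sigma-n+2)^{1/2}\ll(\sigma-n+1)^{-1/2}.
\]
The coefficients of $Z_1$ up to $X$ have sum
\[
\sum_{d\le X}y_d\Bigl(\frac{(X/d)^n}n+O\bigl((X/d)^{n-1}\bigr)\Bigr)=\frac{Y(n)}nX^n+O\bigl(X^\sigma\|Y\|_\sigma\bigr).
\]
Taking $\sigma=n-1+1/\log X$ proves the formula.

For good $p$, Lemma \ref{lem:good} gives $\gg p^{n-1}$ sublattices of index $p$ with hull $L$. A class contains at most $|G(L)|$ of them. So $a_p^G(L)\gg p^{n-1}$, and the error term is not $o(X^{n-1})$.
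\end{proof}

\subsection{Growth in the indefinite case}

\begin{proof}[Proof of Theorem \ref{thm:indef}]
Extend $c$ multiplicatively, so that $c(m)$ is the number of genera of sublattices of index $m$. Jordan splittings show that $c(p^k)\ll(k+1)^n$.

Let $p\nmid2\Delta$. By Witt's theorem and Hensel's lemma, $O(L_p)$ has three orbits on the lines of $L/pL$, according as $Q$ takes nonzero square values, takes nonsquare values, or vanishes on the line. The corresponding sublattices of index $p$ are $J\perp\langle p^2u\rangle$, for the two square classes of units $u$, and $J\perp\mathbb H^p$. Here $J$ stands for a unimodular lattice, and $\mathbb H^p$ is the hyperbolic plane scaled by $p$. These are pairwise nonisometric, so $c(p)=3$. Thus $\zeta(s)^{-3}\sum c(m)m^{-s}$ converges absolutely for $\Re(s)>\frac12$, and $\sum_{m\le X}c(m)$ has the stated asymptotics.

By \cite[102:7 and 104:5]{OM}, the number of proper classes in the genus of $K$ equals the number of even primitive Dirichlet characters $\psi$ with $\psi^2=1$ whose local components are trivial on the spinor norms of all $O^+(K_p)$. Let $c_\psi(m)$ count the genera of index $m$ for which $\psi$ has this property. Then
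\[
c(m)\le a_m^G(L)\le c(m)+\sum_{\psi\ne1}c_\psi(m).
\]
We must show that the last term contributes $o(X\log^2X)$.

If $p\nmid2\Delta$ and $p^2\nmid m$, then $K_p$ has a Jordan component of rank at least $2$. All units are then spinor norms, so $\psi$ is unramified at $p$. Let $q$ be the part of the conductor of $\psi$ prime to $2\Delta$; it is squarefree. We have shown that $c_\psi(m)=0$ unless $q^2\mid m$. Hence
\[
\sum_{m\le X}c_\psi(m)\ll X\log^2X\prod_{p\mid q}\sum_{k\ge2}c(p^k)p^{-k}\ll q^{-3/2}X\log^2X.
\]
Each $q$ comes from a bounded number of characters. By dominated convergence, it suffices to treat one fixed $\psi\ne1$.

As $n\ge3$, the lattice $J\perp\mathbb H^p$ has a rotation whose spinor norm has odd valuation. So this class is excluded when $\psi(p)=-1$. Therefore $c_\psi$ is bounded by the multiplicative function obtained from $c$ by changing $c(p)$ from $3$ to $2$ at the primes $p\le y$ with $p\nmid2\Delta$ and $\psi(p)=-1$. This change multiplies the leading constant by $\prod(1-p^{-1}+O(p^{-2}))$, taken over those primes. The product tends to $0$ as $y\to\infty$, and the theorem follows.
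\end{proof}

\end{document}
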